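\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Mukai}{\mathrm{II}_{4,20}}
\newcommand{\Leech}{\mathbb L}
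\newcommand{\tN}{\widetilde N}

\title[Mongardi's conjecture in arbitrary characteristic]{Mongardi's Conjecture for Varieties of $K3^{[n]}$ Type in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Wang and Zheng proved Mongardi's inequality $\rk S+\ell(A_S)<24$ for the coinvariant lattice $S$ of a finite symplectic action on a complex manifold of $K3^{[n]}$ type. We prove it over algebraically closed fields of any characteristic $p$. For $p=2,3,5$ the action must be tame, and this exception is necessary. We also prove the converse with no condition on the rank: every Leech coinvariant lattice satisfying the inequality is realized in infinitely many characteristics. This includes the lattices of ranks $21$ and $22$, which cannot occur over $\C$. In particular, the Mathieu group $M_{23}$ and the McLaughlin group act symplectically on varieties of $K3^{[n]}$ type. The inequality follows from a bound for minimum norms in discriminant classes that is independent of the rank. The converse uses moduli spaces of stable bundles on the superspecial K3 surface.
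\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let a finite group $G$ act symplectically on a complex manifold of $K3^{[n]}$ type, $n\geq2$. Up to sign, its coinvariant lattice is the coinvariant lattice $S$ of an action of $G$ on the Leech lattice $\Leech$. Write $\ell(A_S)$ for the number of generators of the discriminant group of $S$. Huybrechts \cite[Theorem~0.2]{HuyConway} and Mongardi \cite[Theorem~29 and Lemma~30]{Mon} showed that every Leech coinvariant lattice of rank at most $20$ with
\begin{equation}\label{eq:main}
 \rk S+\ell(A_S)<24
\end{equation}
arises in this way. Mongardi conjectured that \eqref{eq:main} is also necessary \cite[Conjecture~32]{Mon}. Fu, Wang and Zheng \cite[Theorem~1.2]{FWZ} proved this, using the classifications \cite{HM2,BMW} for $n=2,3$. They also report an independent unpublished proof by Brandhorst and Muller.

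The bound $\rk S\leq20$ comes from the signature of the second cohomology. The inequality \eqref{eq:main} by itself allows ranks $21$ and $22$. For K3 surfaces the signature obstruction disappears in positive characteristic, and new groups appear; see Kond\=o \cite{Kondo}, Dolgachev--Keum \cite{DK}, Ohashi--Sch\"utt \cite{OS} and Wang--Zheng \cite{WZ}. We treat the case $n\geq2$.

Let $k$ be an algebraically closed field of characteristic $p\geq0$. Varieties of $K3^{[n]}$ type over $k$ are defined by lifting to characteristic zero (Definition~\ref{def:type}). They include the Hilbert schemes of points on K3 surfaces and the varieties introduced by Yang \cite{Yang} for $p>n+1$. Let $N(X)$ be the N\'eron--Severi lattice of such a variety. We call an action symplectic if it is trivial on the transcendental cohomology and on the discriminant group of $N(X)$. For finite groups over $\C$, this is equivalent to preserving the two-form. On Yang's varieties, every tame action preserving the two-form is symplectic in this sense (Proposition~\ref{prop:form}). Here tame means that $p\nmid|G|$. We write $S_G(X)\subset N(X)$ for the coinvariant lattice.

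\begin{theorem}\label{thm:main}
Let a finite group $G$ act symplectically on a variety $X$ of $K3^{[n]}$ type over $k$, $n\geq2$. If $p\in\{2,3,5\}$, assume that $p\nmid|G|$. Then $S=S_G(X)(-1)$ is a Leech coinvariant lattice and $\rk S+\ell(A_S)<24$.

For each $p\in\{2,3,5\}$ and each $n\geq2$, the inequality fails for some symplectic action of $\Z/p$.
\end{theorem}

We say that a Leech pair $(S,G)$, as in \S\ref{sec:leech}, is realized on $X$ if $G$ acts symplectically on $X$ and $S_G(X)\simeq S(-1)$ as $G$-lattices.

\begin{theorem}\label{thm:converse}
Let $p\geq5$, and let $(S,G)$ be a Leech pair with $p\nmid\det S$.
\begin{enumerate}
\item The pair is realized on a variety of $K3^{[n]}$ type over $k$ for some $n\geq2$ if and only if \eqref{eq:main} holds and, when $\rk S=22$, the integer $-\det S$ is a nonsquare modulo $p$. It is then realized for infinitely many $n$.
\item Assume \eqref{eq:main}, let $T=S^\perp_\Leech$, and fix $n\geq2$ with $p\nmid n-1$. The pair is realized for this $n$ if and only if the following conditions hold:
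\begin{itemize}
\item for every prime $q\mid\det S$, the lattice $T\otimes\Z_q$ contains a vector of norm $2-2n$ and divisibility one;
\item either $\rk S\leq20$, or $\rk S=21$ and $(2n-2)\det S$ is a nonsquare modulo $p$.
\end{itemize}
\end{enumerate}
\end{theorem}

Thus, once all characteristics are allowed, \eqref{eq:main} alone characterizes the Leech pairs of tame symplectic actions (Corollary~\ref{cor:criterion}). The groups that occur include $M_{22}$, already for $n=2$, as well as $M_{23}$ and $\mathrm{McL}$ (Corollary~\ref{cor:sporadic}). We do not decide which pairs are realized when $p\in\{2,3\}$ or $p\mid\det S$, nor exactly which $n\equiv1\pmod p$ occur.

The argument of \cite{FWZ} does not reach ranks $21$ and $22$, because it relies on classifications of complex actions. We replace it by a statement about the Leech lattice alone: if $S$ is the coinvariant lattice of a $q$-group, then every subgroup of order $q$ in $A_S$ has a nonzero class represented by a vector of norm at most $4$. Such a vector produces a wall whatever the value of $n$. For $q=2$ we extend the averaging over coordinate parities in \cite[Proposition~4.6]{FWZ} to cubic polynomials, in the manner of Delsarte's method \cite{Delsarte}. For odd $q$ we use sphere-packing bounds, an idea taken from \cite{GGOV,FWZs}. The converse adapts Huybrechts's construction by autoequivalences \cite{HuyConway} to the superspecial K3 surface, with a gluing of lattices modelled on \cite{Kondo}.

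Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:minima} proves the bound for minimum norms. Theorem~\ref{thm:main} is proved in Section~\ref{sec:inequality}, and Theorem~\ref{thm:converse} in Section~\ref{sec:converse}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and the Leech lattice}\label{sec:leech}

We follow the notation of \cite{FWZ} and use the results of \cite{Nik} on gluing and on genera. Thus $A_L=L^\vee/L$, the lattice $L(a)$ is $L$ rescaled by $a$, and $S_G(L)=(L^G)^\perp$. A root is a vector of norm $\pm2$, with the sign $-$ in indefinite lattices. For a prime $q$, put $L_q=L\otimes\Z_q$, and let $\ell_q(A_L)$ be the length of the $q$-part of $A_L$. The content $\cont(L)$ is the greatest common divisor of all inner products. It is divisible by $q$ exactly when $\ell_q(A_L)=\rk L$. If $L$ is positive definite, $\mu_L(d)$ is the least norm of a vector in the class $d\in A_L$.

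A Leech pair $(S,G)$ is an even positive-definite lattice $S$ without roots and a finite group $G\subset O(S)$ that has no nonzero fixed vector and is trivial on $A_S$. Summing over $G$ shows that $|G|$ annihilates $A_S$. The following lemma goes back to \cite{GHV}; this form is \cite[Lemma~1.1]{Zheng}.

\begin{lemma}\label{lem:embedding}
If $(S,G)$ is a Leech pair with $\rk S+\ell(A_S)\leq24$, then $G$ embeds in $\Co_0=O(\Leech)$ so that $S\simeq S_G(\Leech)$ as $G$-lattices.
\end{lemma}

The shortest vectors of a nonzero class in $\Leech/2\Leech$ form either a pair $\pm w$ of norm $4$ or $6$, or a frame of $24$ orthogonal pairs of norm $8$. There are $8292375$ frames. The group $\Co_0$ is transitive on the frames, on the $196560$ vectors of norm $4$, and on the $16773120$ vectors of norm $6$. For these facts, and for those on the Golay code used below, see \cite[Chapters~10--12]{CS}.

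A positive-definite lattice $L$ of minimum at least $4$, not necessarily integral, gives a packing of unit spheres with center density $(\det L)^{-1/2}$. By \cite[Table~3]{CE}, this density is less than the following values:
\begin{equation}\label{eq:packing}
\begin{array}{c|cccccc}
 \rk L&12&16&18&20&21&22\\\hline
 \text{bound}&0.063&0.108&0.166&0.279&0.374&0.513
\end{array}
\end{equation}

\subsection{Varieties of \texorpdfstring{$K3^{[n]}$}{K3[n]} type and walls}

Let $X$ be a smooth projective variety over $k$, and let $N(X)$ be its group of divisors modulo numerical equivalence. For $p=0$ the term $K3^{[n]}$ type has its usual meaning. For $p>0$, a lift of $X$ is a smooth projective scheme over a discrete valuation ring of characteristic zero, with special fibre $X$ and geometric generic fibre of $K3^{[n]}$ type.

\begin{definition}\label{def:type}
For $p>0$, we say that $X$ is of $K3^{[n]}$ type if one of the following holds:
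\begin{enumerate}
\item[(a)] any two classes in $N(X)$, one of which is ample, extend to some lift of $X$;
\item[(b)] $p>n+1$ and $X$ is of $K3^{[n]}$ type in the sense of \cite[Definition~1]{Yang}: it has a primitively polarized lift, over a finite extension of $W(k)$, whose generic fibre has the same Hodge numbers as $X$.
\end{enumerate}
\end{definition}

We need (a) because rank $22$ will force $p\mid n-1$ when $p\nmid\det S$. A K3 surface $Y$ lifts to characteristic zero together with any four line bundles, one of which is ample; see \cite[Proposition~A.1]{LO}, and \cite{Bragg} for all $p$. Since $N(Y^{[n]})=\NS(Y)\oplus\langle2-2n\rangle$ by \cite{Fogarty}, the Hilbert scheme $Y^{[n]}$ satisfies (a).

For a prime $q\neq p$, put $H_q=H^2_{\mathrm{\acute et}}(X,\Z_q(1))$. A lift equips $H_q$ with the Beauville--Bogomolov--Fujiki form. This form is intrinsic, because it is determined by the identity
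\begin{equation}\label{eq:RR}
 \int_X e^\alpha\operatorname{td}(X)=\binom{\alpha^2/2+n+1}{n}.
\end{equation}
The lattice $H_q$ has rank $23$ and is isometric to $v^\perp\otimes\Z_q$, where $v$ is a primitive vector of norm $2n-2$ in the even unimodular lattice $\Mukai$. The group $N(X)$ is an even hyperbolic lattice, and $N(X)_q$ is primitive in $H_q$ by the Kummer sequence. For case (b), see \cite[\S2.1]{Yang}.

\begin{definition}\label{def:symplectic}
An automorphism of $X$ of finite order is symplectic if it acts trivially on $A_{N(X)}$ and on $N(X)^\perp\subset H_q$ for all $q\neq p$. For a finite group $G$ of such automorphisms, put $S_G(X)=S_G(N(X))$.
\end{definition}

Over $\C$, a finite group preserving the two-form has an algebraic coinvariant lattice and acts trivially on its discriminant group \cite[Lemma~24]{Mon}, \cite[Theorem~1.1]{FWZs}. So Definition~\ref{def:symplectic} gives the usual notion there.

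The wall theory of \cite{BM,BHT} is used through the following statement.

\begin{lemma}\label{lem:complex-wall}
Let $X$ be a complex manifold of $K3^{[n]}$ type. Let $x\in H^2(X,\Z)^\vee$ be a nonzero $(1,1)$-class orthogonal to a K\"ahler class. Then $x^2\leq-4$, and $x^2<-4$ unless $x\in H^2(X,\Z)$.
\end{lemma}

\begin{proof}
Write $H^2(X,\Z)=v^\perp\subset\Mukai$ using Markman's embedding. There is a vector $\rho=x+av\in\Mukai$ with $|a|\leq\frac12$. If $\rho^2\geq-2$, then $x$ spans a numerical wall, which is orthogonal to no K\"ahler class \cite[Definition~2.4 and Proposition~2.5]{FWZ}. Hence $x^2+a^2v^2=\rho^2\leq-4$.
\end{proof}

\section{Minimum Norms in Classes of Prime Order}\label{sec:minima}

\begin{theorem}\label{thm:short}
Let $q$ be a prime, let $P\subset\Co_0$ be a $q$-group, and let $S=S_P(\Leech)$. If $d\in A_S$ has order $q$, then $\mu_S(jd)\leq4$ for some $j$ prime to $q$.
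\end{theorem}

We keep this notation throughout the section and put $T=\Leech^P$. Since $S$ is primitive, $d=(x+\Leech)\cap T^\perp$ for any $x\in d$. In \S\ref{sec:frames} and \S\ref{sec:two} we take $q=2$.

\subsection{Invariant frames}\label{sec:frames}

Suppose that $P$ preserves a frame $\{\pm8e_i\}_{i\in\Omega}$, where $e_i^2=\frac18$. Write vectors as $\sum x_ie_i$. If all $x_i$ are even integers, call $x$ even and put $c(x)=\{i:x_i\equiv2\bmod4\}$. The following facts hold for every choice of signs of the $e_i$:
\begin{itemize}
\item the coordinates of a vector of $\Leech$ are integers of equal parity;
\item $c$ maps the even vectors of $\Leech$ onto the Golay code $\mathcal C$;
\item for $m\in\Z^\Omega$, the vector $4m$ lies in $\Leech$ if and only if $\sum m_i$ is even.
\end{itemize}
In particular, if $c\in\mathcal C$ is nonempty, any one of the signs in $\sum_{i\in c}\pm2e_i$ can be adjusted so that this vector lies in $\Leech$.

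Let $\Omega^-$ be the set of $i$ such that $ge_i=-e_i$ for some $g\in P$, and let $\Omega^+$ be its complement. Choose signs so that $P$ permutes the $e_i$ with $i\in\Omega^+$. A vector is then orthogonal to $T$ exactly when its coordinates sum to zero on every orbit in $\Omega^+$.

Let $S_{\mathrm{ev}}$ be the lattice of even vectors in $S$. Call $J\subset\Omega$ a \emph{relation} if it meets every word of $c(S_{\mathrm{ev}})$ in an even number of points. Relations form a group under symmetric difference, which contains $\mathcal C$ and the orbits in $\Omega^+$.

\begin{lemma}\label{lem:relation}
Let $J$ be a relation and $y=2\sum_{i\in J}e_i$. Then $gy-y\in\Leech$ for all $g\in P$. If $|J|\leq3$, then $J$ is $P$-invariant, and $J\cap\Omega^-$ is a relation of cardinality different from $1$.
\end{lemma}

\begin{proof}
The vector $y$ pairs integrally with $S_{\mathrm{ev}}$. Fix $j\in\Omega$. For $s\in S$, the number $(4e_j,s)=s_j/2$ is an integer exactly when $s$ is even. As $[S:S_{\mathrm{ev}}]\leq2$, one of $y$ and $y+4e_j$ projects into $S^\vee$. Since $P$ is trivial on $A_S$ and $g(4e_j)-4e_j\in\Leech$, we get $gy-y\in\Leech$.

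If $|J|\leq3$, the Golay word $c(gy-y)=J\triangle gJ$ has weight at most $6$, so it is empty. Then $J\cap\Omega^+$ is a union of orbits, and $J\cap\Omega^-$ is a relation. A relation $\{i\}\subset\Omega^-$ would give $4e_i\in\Leech$.
\end{proof}

Put $\chi_J(c)=(-1)^{|c\cap J|}$ and $\chi_i=\chi_{\{i\}}$. Given a coset $\mathcal A$ of $c(S_{\mathrm{ev}})$ in $\F_2^\Omega$, let $\E$ denote the mean over $\mathcal A$, and put $\psi(J)=\E\chi_J$. The function $\psi$ is a character on the group of relations and vanishes elsewhere.

\begin{lemma}\label{lem:permutation}
Suppose that $\Omega^-=\varnothing$, and that $d$ contains a vector $x$ of integral norm whose coordinates are integers of equal parity. Then $\mu_S(d)\leq4$.
\end{lemma}

\begin{proof}
Every vector with zero orbit sums that is congruent to $x$ modulo $4\Z^\Omega+S$ lies in $d$.

Suppose first that the coordinates are odd. For $y\in x+S_{\mathrm{ev}}$, define $\varepsilon_i=\pm1$ by $\varepsilon_i\equiv y_i\pmod4$. For each orbit $O$, the sum $\varepsilon_O=\sum_{i\in O}\varepsilon_i$ is divisible by $4$. Adding $s$ to $y$ multiplies $\varepsilon_i$ by $\chi_i(c(s))$. So for $i\neq j$ in one orbit, the mean of $\varepsilon_i\varepsilon_j$ vanishes unless $\{i,j\}$ is a relation. In that case $\{i,j\}$ is an orbit by Lemma~\ref{lem:relation}, and $\varepsilon_i\varepsilon_j=-1$. Hence $\sum_O\varepsilon_O^2\leq24$ for some $y$. At most one $\varepsilon_O$ is then nonzero, and it equals $\pm4$. In that orbit, if there is one, replace one coordinate $\pm1$ of $\sum\varepsilon_ie_i$ by $\mp3$. The result lies in $d$ and has norm at most $4$.

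Now let $x$ be even, and put $\mathcal A=c(x+S_{\mathrm{ev}})$. A word $c\in\mathcal A$ meets every orbit evenly. With suitable signs, $\sum_{i\in c}\pm2e_i$ therefore lies in $d$, and it has norm $|c|/2$. In particular $|c|\equiv2x^2\pmod4$. Lemma~\ref{lem:relation} gives $\psi(J)\geq0$ for $|J|\leq3$. So $Z=\sum_i\chi_i=24-2|c|$ satisfies $\E Z\geq0$, $\E Z^2\geq24$ and $\E Z^3\geq70\,\E Z$. It follows that
\[
 \E\bigl[Z(Z+24)\bigr]>0,\qquad \E\bigl[(Z-4)(Z+4)(Z+12)\bigr]>0.
\]
If $x^2$ is even, then $8\mid Z$, and the first inequality gives a word with $Z\geq8$. If $x^2$ is odd, then $Z\equiv4\pmod8$, and the second gives a word with $Z\geq12$. In both cases $|c|\leq8$.
\end{proof}

\subsection{Classes of order two}\label{sec:two}

\begin{lemma}\label{lem:four}
If $d\subset\frac w2+\Leech$ for some $w\in T$ of norm $4$, then $\mu_S(d)\leq4$.
\end{lemma}

\begin{proof}
There are $1104$ vectors of shape $(\pm4^2,0^{22})$ in a given frame. So $w$ has this shape in $8292375\cdot1104/196560=46575$ frames. This number is odd, so $P$ preserves one of them, and we write $w=4e_1+4e_2$. If some $w'\in S$ of norm $4$ spans a $P$-invariant line, we take the frame containing $w+w'$ and $w-w'$.

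By Lemma~\ref{lem:permutation}, we may assume that there is a point $i\in\Omega^-$. If some element of $P$ exchanges $e_1$ and $e_2$, then $2e_1-2e_2+4e_i$ lies in $d$ and has norm $3$. So we may assume that $P$ fixes $e_1$ and $e_2$. By the choice of frame, no $w'$ exists. It follows that $\Omega^-$ contains no relation of size two: for such a relation Lemma~\ref{lem:relation} gives $gy=\pm y$, and we could take $w'=2y$. Thus a relation of size at most three lies in $\Omega^+$, or has size three and lies in $\Omega^-$.

Put $\Omega'=\Omega\setminus\{1,2\}$ and $\mathcal A=c(d+\frac w2)$. The words of $\mathcal A$ lie in $\mathcal C$, contain $1$ and $2$, and meet every orbit in $\Omega'\cap\Omega^+$ evenly. If an octad with these properties meets $\Omega^-$, it supports a vector $\lambda=2e_1+2e_2+\sum\pm2e_j$ of $\Leech$ with $\lambda-\frac w2\perp T$. This gives a vector of norm $3$ in $d$. Assume that there is no such octad.

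Let $a$ and $b$ be the numbers of invariant subsets of $\Omega'\cap\Omega^+$ of sizes one and two. Let $J\subset\Omega^-$ be a relation of size three. The octad containing $J\cup\{1,2\}$ has three further points, which form a relation $J'$. Our assumption forces $J'\subset\Omega^+$. As $P$ is a $2$-group, $J'$ is the union of a fixed point and an invariant pair. This pair and one point of $J$ determine the octad. So $i$ lies in at most $b$ relations of size three.

Put $Z=\sum_{j\in\Omega'}\chi_j$. It takes the values $10,2,-6,-22$ on words of $\mathcal A$ of weights $8,12,16,24$. Put
\[
 F=(Z-2)(Z+6)=10+4Z+2\sum_{J\subset\Omega',\,|J|=2}\chi_J.
\]
Then $\E F=10+4a+2b$ and $\E[\chi_iF]=4+2a+2\tau$, where $\tau\leq b$ is the sum of $\psi(J)$ over the three-element sets $J\subset\Omega'$ containing $i$. Hence
\[
 \E[(1-\chi_i)F]=6+2a+2(b-\tau)>0.
\]
By assumption, $(1-\chi_i)F$ vanishes on $\mathcal A\setminus\{\Omega\}$. So $\Omega\in\mathcal A$, which forces $a=0$. Then $\Omega'$ contains no relation of size one or three, and $768/|\mathcal A|=6+2b$.

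The function $(Z-10)F=Z^3-6Z^2-52Z+120$ also vanishes on $\mathcal A\setminus\{\Omega\}$, so its mean is $-32\cdot384/|\mathcal A|=-96-32b$. But $\E Z=\E Z^3=0$ and $\E Z^2=22+2b$ give the mean $-12-12b$. This is impossible for $b\geq0$.
\end{proof}

\begin{lemma}\label{lem:six}
If $d\subset\frac w2+\Leech$ for some $w\in T$ of norm $6$, then $\mu_S(d)\leq\frac52$.
\end{lemma}

\begin{proof}
There are $2^{12}\cdot759$ vectors of shape $(\pm2^8,\pm4,0^{15})$ in a given frame. So $w$ has this shape in $8292375\cdot759/4095=1536975$ frames, and $P$ preserves one of them. Write $w=4e_0+2\sum_{i\in K}e_i$, where $K$ is an octad.

The set $V=\Omega\setminus K$ is a four-dimensional $\F_2$-vector space with origin $0$. The stabilizer of $K$ and $0$ in $M_{24}$ is $\mathrm{GL}(V)$, and the hyperplanes of $V$ are octads. Call a three-element subset of $V\setminus\{0\}$ a line if its sum is zero, and a triangle otherwise. The $35$ lines $L$ correspond bijectively to the partitions of $K$ into two tetrads. The octads through $0$ meeting $K$ in four points are the sets $\{0\}\cup L\cup K'$, where $K'$ is a tetrad of $L$.

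Put $V^+=(V\cap\Omega^+)\setminus\{0\}$ and $\mathcal A=c(d+\frac w2)\subset\mathcal C$. Taking orbit sums gives $\psi(\{0\})=-1$, and $\psi(O)=1$ for orbits $O\subset V^+$. It also shows that each orbit $O\subset K$ has even size and $\psi(O)=(-1)^{|O|/2}$.

Call a line good if it meets each orbit in $V^+$ evenly and its tetrads bisect each orbit in $K$. A good line meets $\Omega^-$. So its octads support a vector $\lambda\in\Leech$ of shape $(\pm2^8,0^{16})$ with $\lambda-\frac w2\perp T$, and $\lambda-\frac w2\in d$ has norm $\frac52$. Assume that no line is good.

\emph{Step 1: invariant lines.} An invariant line $L$ is of one of two types.
\begin{enumerate}
\item[(i)] Its tetrads are invariant. They are then relations with $\psi=1$, so $L$ is a relation with $\psi(L)=-1$.
\item[(ii)] Some $g\in P$ exchanges its tetrads. They then bisect each orbit in $K$. As $L$ is not good, it contains a fixed point of $V^+$. Moreover, $L$ is not a relation. Otherwise its tetrad $K'$ would be one, and Lemma~\ref{lem:relation} would give $w-4e_0-4\sum_{i\in K'}e_i\in\Leech$, which is false.
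\end{enumerate}

\emph{Step 2: a cubic function.} On Golay words $c$ containing $0$, put $Z=\sum_{i\in V\setminus\{0\}}\chi_i$ and
\[
 F=4+3Z+\sum_{J\subset V\setminus\{0\},\,|J|=2}\chi_J+\sum_{J\text{ triangle}}\chi_J-\sum_{J\subset K,\,|J|=2}\chi_J.
\]
For a line $L$ with tetrad $K'$ we have $\chi_L=-\chi_{K'}$. Therefore
\[
 F=\frac{Z^3+3Z^2-25Z-21}{6}+\Bigl(\frac12\sum_{J\subset K,\,|J|=4}\chi_J-\sum_{J\subset K,\,|J|=2}\chi_J\Bigr).
\]
The bracket equals $7$ if $|c\cap K|\equiv0\pmod4$, and $-9$ if $|c\cap K|\equiv2\pmod4$. Since $|c\cap K|\equiv|c\cap V|\pmod4$, the possible values are
\[
\begin{array}{c|rrrrrr}
 |c\cap V|&4&6&8&10&12&16\\\hline
 Z&9&5&1&-3&-7&-15\\
 F&128&0&0&0&0&-384
\end{array}
\]

\emph{Step 3: $\E F>0$.} Let $a$ be the number of fixed points in $V^+$, so that $\E(4+3Z)=4+3a$. A pair in $K$ that is a relation is an orbit, and it contributes $+1$. By Lemma~\ref{lem:relation}, negative contributions come only from pairs in $\Omega^-$ and from triangles with two or three points in $\Omega^-$.

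Let $J\subset\Omega^-$ be a relation of size two, and let $L$ be the line containing it. If $L$ had type (ii), its third point would be a fixed point of $V^+$, and $L$ would be a relation. So $L$ has type (i). Its third point is then a relation, so $J=L\cap\Omega^-$. There are at most three lines of type (i), since the orbits in $K$ have even size. Thus there are at most three such $J$, and at most $3a$ triangles that are relations with exactly two points in $\Omega^-$.

Let $J\subset\Omega^-$ be a triangle with $\psi(J)=-1$. It spans the octad $\{0\}\cup J\cup L\cup\{s\}$, where $s$ is the sum of $J$ and $L$ is the invariant line of its pairwise sums. Hence $\psi(L\cup\{s\})=1$. Type (i) would give $\psi(\{s\})=-1$, which is impossible. So $L$ contains a fixed point $r\in V^+$, and $J'=(L\setminus\{r\})\cup\{s\}$ is a triangle with $\psi(J')=1$. We recover $J$ as the set of points of $\Omega^-\setminus J'$ in the span of $J'$. So the triangles $J'$ are distinct, and they cancel the triangles $J$. Altogether, $\E F\geq4+3a-3-3a=1$.

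\emph{Step 4: a good line.} By Steps 2 and 3, $\mathcal A$ contains an octad $\{0\}\cup L\cup K'$. The line $L$ meets the orbits in $V^+$ evenly, and $|K'\cap O|\equiv|O|/2\pmod2$ for each orbit $O\subset K$. It follows that $L$ is good unless the orbits in $K$ are $K'$ and $K\setminus K'$. In that case $L$ has type (i). Since $|L\cap\Omega^-|$ is odd, Lemma~\ref{lem:relation} gives $L\subset\Omega^-$.

The image of $P$ in $\mathrm{GL}(V)$ has order at least $4$, since $K'$ is an orbit. It permutes the three nonzero cosets of $L\cup\{0\}$, so one of its elements $g\neq1$ preserves each of them. This element moves some $s\notin L\cup\{0\}$, and $s+gs\in L$. The line $\{s,gs,s+gs\}$ meets the orbits in $V^+$ evenly. Its tetrads differ from those of $L$, and they meet $K'$ evenly because any two octads meet evenly. So this line is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short} for $q=2$]
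For $x\in d$, the class $2x+2\Leech$ is nonzero and $P$-invariant. Suppose that its shortest vectors are $\pm w$. If some element of $P$ negates $w$, then $\frac w2\in d$. Otherwise $w\in T$, and Lemma~\ref{lem:four} or Lemma~\ref{lem:six} applies. Suppose instead that the shortest vectors form a frame, so that $x\in4e_i+\Leech$ for all $i$. If $i\in\Omega^-$, then $4e_i\in d$ has norm $2$. If $\Omega^-=\varnothing$, Lemma~\ref{lem:permutation} applies.
\end{proof}

\subsection{Classes of odd order}

\begin{proof}[Proof of Theorem~\ref{thm:short} for odd $q$]
The integer $\det S=\det T$ is a nontrivial power of $q$. By \cite[Proposition~3.1]{HM}, either $P$ preserves a frame, or $T$ is one of the twelve $\mathcal S$-lattices of Curtis \cite{Curtis}. In the second case, the list in \cite[\S3 and Table~1]{HM} leaves
\[
 (\rk S,\det S)\in\{(18,3^5),\ (20,3^4),\ (22,3^3),\ (20,5^3)\}.
\]
In the first case we may assume $P\subset M_{24}$ by Sylow's theorem. Then $\det T$ is the product of the orbit lengths, because $\Leech_q$ has the orthogonal basis $(e_i)$.

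Suppose that $P$ contains an element $g$ of cycle type $3^8$. Then $\Leech^g$ has content $3$ and is row $22$ of \cite[Table~1]{HM}. Its coinvariant lattice is $A_2\otimes E_8$, whose discriminant classes all have minimum norm at most $\frac{10}3$ \cite[Lemma~4.2]{FWZ}. Choose $x\in d$ and $t\in T^\vee$ with $x+t\in\Leech$. Since $3t\in\Leech^g$, we have $t\in(\Leech^g)^\vee$. So there is $x'\perp\Leech^g$ with $x'+t\in\Leech$ and $x'^2\leq\frac{10}3$, and this vector lies in $d$.

If $q=3$ and there is no such element, all nontrivial elements have cycle type $1^63^6$. There are then $6+18/|P|$ orbits, so $|P|\leq9$. For $|P|=9$, the lattice $T$ has rank $8$ and must be row $15$ of \cite[Table~1]{HM}. If $q\geq5$, then $|P|=q$. These cases give
\[
 (\rk S,\det S)\in\{(12,3^6),\ (16,3^6),\ (16,5^4),\ (18,7^3),\ (20,11^2),\ (22,23)\}.
\]
If the theorem failed, then for $x\in d$ the lattice $S+\Z x$ would have minimum at least $4$ and center density $q/\sqrt{\det S}$. In each of the ten cases this exceeds the bound \eqref{eq:packing}.
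\end{proof}

\section{The Inequality}\label{sec:inequality}

Let $X$ be a variety of $K3^{[n]}$ type over $k$, and write $N=N(X)$.

\subsection{Walls in characteristic \texorpdfstring{$p$}{p}}

In case (b) of Definition~\ref{def:type} we use the following results of \cite[Theorem~2 and \S2]{Yang}. Put $W=W(k)$ and $W'=W[\sqrt p]$, and note that $p\geq5$. The module $H=H^2_{\mathrm{cris}}(X/W)$ is a K3 crystal with a perfect pairing, and $N/pN$ injects into $H/pH$. The two-form spans an isotropic line $F^2\subset H/pH$ orthogonal to $N$. Formal deformations of $X$ over $W'$ correspond functorially to isotropic lines in $H\otimes W'$ lifting $F^2$. A line bundle extends exactly when it is orthogonal to the line. If a primitive polarization extends, the deformation is a lift in our sense.

\begin{lemma}\label{lem:line}
In case \textup{(b)}, let $H'\subset H$ be a self-dual submodule of rank at least $3$. Suppose that $H'$ contains a primitive ample class $h$ and that $F^2\subset H'/pH'$. Then $F^2$ lifts to an isotropic line in $H'\otimes W'$ orthogonal to $h$.
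\end{lemma}

\begin{proof}
If the reduction of $h$ does not lie in $F^2$, apply Hensel's lemma. Otherwise $p\mid h^2$. Choose an isotropic $f\in H'$ with $(h,f)=1$, and $y\in H'$ of norm $1$ orthogonal to $h$ and $f$. The vector $h-h^2f+\sqrt{h^2}\,y$ spans the required line.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $h\in N$ be ample and let $E\subset h^\perp$ be a sublattice. In case \textup{(b)}, assume $p\nmid\det E$. Let $x=D/m$, where $0\neq D\in E$ and $p\nmid m$, and suppose that $x\in H_q^\vee$ for all $q\neq p$. Then $x^2\leq-4$, and $x^2<-4$ unless $x\in N$.
\end{lemma}

\begin{proof}
We may take $h$ primitive. If $p>0$, the classes $h$ and $D$ extend to a lift. In case (a) this is the definition. In case (b), $D$ lies in a unimodular sublattice of $E_p$ of rank at most $2$, and we apply Lemma~\ref{lem:line} to its orthogonal complement in $H$. By the Lefschetz principle we obtain a complex variety on which $h$ is ample and $x$ is an algebraic class in the dual of the second cohomology lattice. Now use Lemma~\ref{lem:complex-wall} and the primitivity of $N_q$ in $H_q$.
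\end{proof}

\subsection{The primes different from \texorpdfstring{$p$}{p}}

Let a finite group $G$ act symplectically on $X$. Replace $G$ by its image in $O(N)$, and put $M=S_G(X)$ and $S=M(-1)$. The group fixes an ample class $h$, so $M$ is negative definite of rank at most $22$. It has no roots by Lemma~\ref{lem:wall}. The projection $N^\vee\to M^\vee$ is surjective, so $G$ is trivial on $A_M$. Thus $(S,G)$ is a Leech pair.

\begin{proposition}\label{prop:split}
For every prime $q\neq p$, the orthogonal projection $H_q\to M_q^\vee$ is surjective. In particular, $\rk S+\ell_q(A_S)\leq23$.
\end{proposition}

\begin{proof}
Since $M_q$ is primitive in $H_q$, the projection $H_q^\vee\to M_q^\vee$ is surjective. Its kernel is $(H_q^\vee)^G$. So the first assertion says that
\begin{equation}\label{eq:split}
 H_q^\vee=H_q+(H_q^\vee)^G.
\end{equation}
The group is trivial on $H_q^\vee/H_q$, because $H_q^\vee$ projects into $N_q^\vee$. Let $P$ be a Sylow $q$-subgroup. Averaging over $G/P$ gives $(H_q^\vee)^P\subset H_q+(H_q^\vee)^G$. It therefore suffices to prove \eqref{eq:split} when $G$ is a $q$-group.

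In that case $A_S$ is a $q$-group. The primitive embedding of $M_q$ in $\Mukai\otimes\Z_q$ gives $\rk S+\ell(A_S)\leq24$, so Lemma~\ref{lem:embedding} applies. If $H_q\to M_q^\vee$ is not surjective, some $d\in A_M$ of order $q$ is orthogonal to its image. By Theorem~\ref{thm:short}, a nonzero multiple of $d$ contains a vector $x$ with $x^2\geq-4$. Then $qx\in M$, $x\in H_q^\vee$ and $x\notin N$, which contradicts Lemma~\ref{lem:wall}.

Finally, for any $G$, surjectivity makes $M_q^\vee/M_q$ a quotient of $H_q/M_q$, which is free of rank $23-\rk S$.
\end{proof}

With an invariant K\"ahler class in place of $h$, the same proof applies to nonprojective complex manifolds. So it also gives \cite[Theorem~1.2]{FWZ}, without the classifications for $n=2,3$.

\subsection{The prime \texorpdfstring{$p$}{p}}

\begin{proposition}\label{prop:wild}
If $p\geq7$, then $\rk S+\ell_p(A_S)\leq23$.
\end{proposition}

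\begin{proof}
We may assume that a Sylow $p$-subgroup $P$ is nontrivial. Let $g\in P$ have order $p$. Its coinvariant lattice $S_g\subset S$ is a module over $\Z[\zeta_p]$, so it has rank $m(p-1)\leq22$ for some $m$. Its discriminant group is a quotient of $S_g^\vee/(1-g)S_g^\vee\simeq(\Z/p)^m$. Since $mp\leq23$, Lemma~\ref{lem:embedding} makes $g$ an element of $\Co_0$ with a nonzero fixed vector. By \cite{HL},
\[
 (p,m)\in\{(7,3),\ (11,2),\ (23,1)\}.
\]
There is no element of order $p^2$, as $p(p-1)>22$. A subgroup $(\Z/p)^2$ would have coinvariant rank divisible by $p-1$ and less than $(m+1)(p-1)$. Its coinvariant lattice would equal that of each nontrivial element. This is impossible, since $(\Z/p)^2$ has no faithful irreducible representation. Hence $P=\langle g\rangle$.

Let $\pr$ be the projection onto $S_g\otimes\Q$. We claim that it induces an injection of the $p$-part of $A_S$ into $S_g^\vee/\pr(S)$. A class in the kernel has a $P$-fixed representative $x$. The sum $\sum_{f\in G/P}fx$ is $G$-fixed, hence zero, and it is congruent to $[G:P]x$ modulo $S$. This proves the claim. Consequently $\ell_p(A_S)\leq m$, and equality forces $\pr(S)=S_g$, that is, $S=S_g\oplus S^P$.

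Suppose that $\rk S+\ell_p(A_S)\geq24$. If $\ell_p(A_S)=m$, then $S=S_g\oplus S^P$ with $1\leq\rk S^P\leq4$. The indecomposable orthogonal summands of a definite lattice are unique. Those of $S_g$ are $P$-stable, since a free orbit of summands would give a fixed vector. So they have rank at least $p-1>4$, and $G$ preserves $S^P$. Then $S^P$ underlies a Leech pair of rank at most $4$. This contradicts Lemma~\ref{lem:embedding}, because a nonzero Leech coinvariant lattice has rank at least $8$ \cite[Table~1]{HM}.

The only other possibility is $p=7$, $\rk S=22$ and $\ell_7(A_S)=2$. By Proposition~\ref{prop:split} and Lemma~\ref{lem:embedding}, $S$ is then a Leech coinvariant lattice whose fixed lattice has odd content divisible by $7$. But the content of a nonzero fixed lattice, when odd, is $1$ or $3$ \cite[Lemma~3.8]{FWZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p\nmid|G|$, then $p\nmid\det S$. So Propositions~\ref{prop:split} and~\ref{prop:wild} give the inequality, and Lemma~\ref{lem:embedding} applies.

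For the counterexamples, consider the following Leech pairs $(S,\Z/p)$ and hyperbolic lattices $Q$. Here $U$ is the hyperbolic plane and $BW_{16}$ is the Barnes--Wall lattice.
\[
\begin{array}{c|c|c|c|c}
 p&S&\text{generator}&(\rk S,\ell(A_S))&Q\\\hline
 2&BW_{16}&-1&(16,8)&U\oplus D_4(-1)\\
 3&A_2\otimes E_8&\text{rotation of }A_2&(16,8)&U\oplus A_2(-1)^{\oplus2}\\
 5&\text{see below}&g&(20,5)&\left(\begin{smallmatrix}2&1\\1&-2\end{smallmatrix}\right)
\end{array}
\]
For $p=5$, let $g$ permute the five coordinates of each factor of $A_4^{\oplus5}$ cyclically. Let $\rho$ have component $(2,1,0,-1,-2)$ in each factor, and put $\gamma=(\rho-g\rho)/5$. Then $\gamma^2=4$ and $(\gamma,\rho)=10$. The even lattice $L=A_4^{\oplus5}+\Z\gamma$ has the same roots as $A_4^{\oplus5}$. So $S=\{x\in L:(x,\rho)\in5\Z\}$ has no roots, and $\det S=5^5$. From $S^\vee=L^\vee+\Z\rho/5$ we get $(1-g)S^\vee\subset S$, so $A_S\simeq(\Z/5)^5$.

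In each case $S(-1)\oplus Q$ is an even $p$-elementary lattice of signature $(1,21)$ and length $10$ or $6$. Its discriminant form is integer-valued when $p=2$. It is therefore the N\'eron--Severi lattice of a supersingular K3 surface $Y$ \cite{RS}.

Let $p=3$ or $5$. As $S$ has no roots, we may arrange that $Q$ contains an ample class. The generator, extended by the identity on $Q$, fixes this class and is trivial on the discriminant group. It comes from an automorphism of order $p$ by the crystalline Torelli theorem (\cite{Ogus}, and \cite{BL} for $p=3$). For $p=2$, the summand $U$ gives an elliptic fibration of Mordell--Weil rank $16$, whose inversion induces the generator. The induced actions on $Y^{[n]}$ are symplectic and have coinvariant lattice $S(-1)$.
\end{proof}

\subsection{Automorphisms preserving the two-form}

\begin{proposition}\label{prop:form}
Let $X$ be as in Definition~\ref{def:type}\textup{(b)}. An automorphism $g$ of finite order prime to $p$ that preserves the two-form is symplectic.
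\end{proposition}

\begin{proof}
We may assume that the order of $g$ is a prime power. The module $H^g$ is self-dual and contains a primitive ample class, and its reduction contains $F^2$. If $\rk H^g\geq3$, then $g$ extends to a lift by Lemma~\ref{lem:line} and preserves the two-form there. Its coinvariant lattice on the generic fibre is algebraic, and $g$ is trivial on its discriminant group. Specialization shows that $g$ is symplectic.

It remains to exclude $\rk H^g=2$. In this case the coinvariant rank $21$ is odd, so the order of $g$ is a power of $2$. The coinvariant rank of $g^2$ is even, so $g^2$ is symplectic by the first part. The crystal $H^g$ has slope one because it contains an ample class, and its complement has pure Hodge slope one. So $X$ is supersingular. By the Tate conjecture for divisors, proved in \cite{Yang}, $N$ has rank $23$ and $N_p=H^{F=p}$. Hence $M=(N^g)^\perp$ has rank $21$ and determinant prime to $p$.

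Suppose that $g^2$ has order $m>1$ on $N$, and let $M_0$ be its coinvariant lattice. By Theorem~\ref{thm:main}, $g^2$ gives an element of $\Co_0$ whose fixed lattice has odd content. By \cite{HL}, its Frame shape is $1^82^8$, $1^42^24^4$ or $1^22^14^18^2$. The last is impossible, since the eigenvalue $\sqrt{-1}$ of the square of a rational isometry of finite order has even multiplicity. In the other two cases $\det M_0$ is $2^8$ or $2^{10}$, which equals $\det(1-g^2|M_0)$. So $M_0=(1-g^2)M_0^\vee$, and $(1+g)A_{M_0}$ has order $\det(1-g|M_0)$, namely $2^4$ for $m=2$ and $2^5$ for $m=4$.

On the other hand, Proposition~\ref{prop:split} shows that $A_{M_0}$ is a quotient of the projection of $N$ to $N^{g^2}\otimes\Q$. On this space $1+g$ has rank $2$. So $(1+g)A_{M_0}$ has order at most $m^2$, a contradiction.

Thus $g$ is an involution on $N$, and $M$ has index at most $4$ in the projection $\pr_M(N)\subset M^\vee$. The dual of this projection is $(M\otimes\Q)\cap N^\vee$, whose determinant therefore has absolute value at most $4$. Its nonzero vectors have norm at most $-4$ by Lemma~\ref{lem:wall}. This contradicts \eqref{eq:packing} in rank $21$.
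\end{proof}

\section{The Converse}\label{sec:converse}

Let $p\geq5$. Let $(S,G)$ be a Leech pair satisfying \eqref{eq:main}, with $p\nmid\det S$. Put $M=S(-1)$, $T=S^\perp_\Leech$ and $t=\rk T\geq2$. If $t=2$, assume that $-\det S$ is a nonsquare modulo $p$.

Let $Y$ be the superspecial K3 surface over $k$. The lattice $\NS(Y)$ has signature $(1,21)$, and its discriminant form is the anisotropic form on $(\Z/p)^2$. Its Mukai lattice is $\tN(Y)=\Z\oplus\NS(Y)\oplus\Z$, with $(r,c,s)^2=c^2-2rs$.

\subsection{The Mukai vector and the polarization}\label{sec:lattice}

Our assumptions allow us to write $T(-1)_p=C\oplus B$, where $B$ is the anisotropic unimodular plane. Replacing $B$ by $B(p)$ changes the Hasse invariant at $p$ and keeps the determinant modulo squares. Replacing the signature $(0,t)$ by $(2,t-2)$ does the same at the real place. By \cite[Chapter~IV, Proposition~7]{Serre}, there is an even lattice $R$ of signature $(2,t-2)$ with
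\[
 R_q\simeq T(-1)_q\quad(q\neq p),\qquad R_p\simeq C\oplus B(p).
\]
Glue $M$ to $R$ along $A_M$. The resulting lattice $\tN$ lies in the genus of $\tN(Y)$, so it is isometric to $\tN(Y)$. The group $G$ acts on $\tN$, fixing $R$ and acting trivially on $A_{\tN}$.

Call a primitive vector $v\in R$ admissible if $v^2>0$, if $(v,R_q)=\Z_q$ for all $q\neq p$, and if $p\nmid v^2$ when $t\geq3$. Apart from positivity, these are congruence conditions at the primes dividing $p\det S$. They can be met because $\cont(T)=1$. So there are admissible vectors of arbitrarily large norm.

Let $v$ be admissible. If $y+av\in\tN$ with $y\in M\otimes\Q$, then $av\in R^\vee$, so $a\in\Z[1/p]$. Since $\tN_p=M_p\oplus R_p$, we get $a\in\Z$. Thus $M\oplus\Z v$ is primitive in $\tN$.

\begin{lemma}\label{lem:polarization}
Let $v$ be admissible, and assume that $v^2$ is sufficiently large if $t=2$. There are $h\in R\cap v^\perp$ and an identification $\tN=\tN(Y)$ with the following properties:
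\begin{enumerate}
\item no nonzero $\rho\in h^\perp$ satisfies $\rho^2\geq-2$ and $|(\rho,v)|\leq v^2/2$;
\item $h=(0,H,0)$ with $H$ ample;
\item $w=(0,0,1)$ lies in the closure of the Weyl chamber of the hyperbolic lattice $h^\perp$ that contains $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
No vector $\rho$ as in (1) lies in $M\oplus\Z v$, because $M$ has no roots. If $t=2$, the line of $h$ is determined by $v$, and $h^\perp=M\oplus\Z v$. If $t\geq3$, the hyperplanes $\rho^\perp$ are locally finite in the positive cone of $v^\perp$, and none contains the hyperbolic lattice $R\cap v^\perp$. In either case we may choose $h$ satisfying (1) so that the primitive vector $h^*\in\tN^\vee$ on its ray has sufficiently large positive norm.

Write $\tN=U\oplus U'\oplus L$ with $L$ negative definite of rank $20$, and let $e,f$ be the standard basis of the hyperbolic plane $U'$. Fix a prime $m>p$ such that every element of $\F_m$ is the norm of a nonzero vector of $L/mL$ that is orthogonal to no root of $L$. Counting points on quadrics shows that all large primes have this property. Assume that $(h^*)^2>2m^2$.

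Choose $\lambda\in L^\vee$ in the discriminant class of $h^*$, reducing to such a vector of norm $(h^*)^2$ modulo $m$. For a suitable integer $j$, the vector $h'=me+jf+\lambda$ has norm $(h^*)^2$, and it is primitive in $\tN^\vee$. By Eichler's criterion \cite[Proposition~3.3]{GHS}, we may change the decomposition so that $h^*=h'$.

Suppose that $\delta=ae+bf+\nu\in U'\oplus L$ is a root orthogonal to $h^*$. The Cauchy--Schwarz inequality in the negative-definite space $(U'\oplus L)_\R\cap h^\perp$ gives $a^2=(\delta,f)^2\leq2m^2/(h^*)^2<1$. So $\nu$ is a root of $L$ with $(\lambda,\nu)=-bm$, contrary to the choice of $\lambda$. Hence $U^\perp\cap h^\perp$ has no roots.

By (1), $v$ lies in the interior of a Weyl chamber of $h^\perp$. After reflections in roots of $h^\perp$, a primitive isotropic vector $w\in U$ lies in the closure of this chamber. Finally, identify $U^\perp$ with $\NS(Y)$ so that $h$ is nef. It is then ample, since it is orthogonal to no root.
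\end{proof}

\subsection{The moduli space}

Fix these data and write $v^2=2n-2$. Degrees and slopes are taken with respect to the ample class $H$. The Mukai vectors in $h^\perp$ are those of degree zero, and $-u$ has rank $(u,w)$. No root is orthogonal to both $h$ and $w$. The group $G$ preserves the Weyl chamber of Lemma~\ref{lem:polarization}.

\begin{lemma}\label{lem:stable}
Let $u\in\{v\}\cup Gw$ with $u\neq w$. Every slope-semistable torsion-free sheaf with Mukai vector $-u$ is slope-stable and locally free.
\end{lemma}

\begin{proof}
Let $-u_i$ be the Mukai vectors of the double duals of its slope-stable factors. Then $u=\sum u_i+mw$ with $m\geq0$, $u_i\in h^\perp$, $u_i^2\geq-2$ and $(u_i,w)>0$. So each $u_i$ is a positive root or lies in the closed positive cone. It pairs positively with $v$ and nonnegatively with the closed chamber.

If $u=v$ and the sum has two or more terms, one of them contradicts Lemma~\ref{lem:polarization}(1). If $u\in Gw$, then $0=u^2=\sum(u,u_i)+m(u,w)$ gives $m=0$ and $(u,u_i)=0$. No root is orthogonal to both $h$ and $u$, so each $u_i$ is a positive multiple of $u$. As $u$ is primitive, there is only one term.
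\end{proof}

Let $X$ be the moduli space of $H$-semistable sheaves with Mukai vector $-v$. Let $\theta:v^\perp\to N(X)$ be the Mukai homomorphism, defined by determinants of cohomology.

\begin{proposition}\label{prop:moduli}
The variety $X$ satisfies Definition~\ref{def:type}\textup{(a)}, and $\theta$ is an isometry onto $N(X)$.
\end{proposition}

\begin{proof}
The first step is standard; compare \cite[\S2]{Charles}. Given two classes in $v^\perp$, lift $Y$ together with them and with $H$ and $v$. The relative moduli space is projective \cite{Langer}. It is smooth, because the trace identifies the obstruction to deforming a simple bundle with that of its determinant. Lemma~\ref{lem:stable} also holds on the geometric generic fibre, with the same proof. By \cite[Theorem~8.1]{Yos}, that fibre is nonempty and of $K3^{[n]}$ type, and its Mukai map is an isometry onto its second cohomology. So we have a lift of $X$, to which the images of the two classes extend.

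It remains to show that $\theta$ is surjective. Since $Y$ has Picard number $22$, specialization shows that $\theta:v^\perp\otimes\Z_q\to H_q$ is an isometry for $q\neq p$. So $\theta(v^\perp)$ has $p$-power index in $N(X)$. For $D\in N(X)$, the right side of \eqref{eq:RR} is the integer $\chi(D)$, which forces $D^2$ to be $p$-integral. Thus $N(X)$ is an even overlattice of $v^\perp$.

If $t\geq3$, the $p$-part of the discriminant form of $v^\perp$ is an anisotropic plane. If $t=2$, then $p$ divides $v^2$ exactly once, and this $p$-part has order $p$. In neither case does it contain a nonzero isotropic element.
\end{proof}

\subsection{The autoequivalences}

The following argument with tilted hearts is modelled on \cite{HuyAbelian}. We give the details, as that paper works over $\C$.

Let $\mathcal H\subset D^b(Y)$ be the tilt of $\operatorname{Coh}(Y)$ at slope zero. For $A\in\mathcal H$, the sheaf $H^{-1}(A)$ is torsion-free with all slopes at most $0$, and the torsion-free part of $H^0(A)$ has all slopes positive. The degree is nonnegative on $\mathcal H$. If it vanishes, then $H^{-1}(A)$ is semistable of slope zero and $H^0(A)$ has finite length.

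It follows that the skyscraper sheaves $k(y)$ are simple objects of $\mathcal H$. So is $E[1]$, for a slope-stable bundle $E$ of degree zero. Indeed, a subobject $A$ with quotient $A'$ gives an exact sequence
\[
 0\to H^{-1}(A)\to E\to H^{-1}(A')\to H^0(A)\to0.
\]
By stability, either $A'=0$ or $H^{-1}(A)=0$. In the latter case $H^0(A)=0$, since $E$ is locally free.

Let $\mathcal M(w)$ be the set of skyscraper sheaves. For the other $u\in\{v\}\cup Gw$, let $\mathcal M(u)$ be the set of objects $E[1]$ with $E$ as in Lemma~\ref{lem:stable}.

\begin{proposition}\label{prop:auto}
For each $g\in G$ there is an autoequivalence $\Phi_g$ of $D^b(Y)$ that induces $g$ on $\tN(Y)$ and maps $\mathcal M(u)$ into $\mathcal M(gu)$ for all $u\in\{v\}\cup Gw$.
\end{proposition}

\begin{proof}
Put $u_0=g^{-1}w$, and first suppose $u_0\neq w$. This vector is isotropic of divisibility one. So the bundles $E_y$ with Mukai vector $-u_0$ form a fine moduli space $Y'$, which is a K3 surface. There is an equivalence $\Psi:D^b(Y)\to D^b(Y')$ with $\Psi(E_y[1])=k(y)$ \cite[\S3]{LO}. The isometry $\Psi\circ g^{-1}$ of Mukai lattices fixes $(0,0,1)$. After tensoring with a line bundle, it also fixes $(1,0,0)$. It then restricts to an isometry $\phi:\NS(Y)\to\NS(Y')$. Put $H'=\phi(H)$. Since $gh=h$, the $H'$-degree is nonnegative on the heart $\mathcal H'=\Psi(\mathcal H)$.

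Let $A\in\mathcal H$. By Serre duality, $\Hom(\Psi A,k(y)[i])$ vanishes for $i\notin\{0,1,2\}$, and for $i=2$ it is dual to $\Hom(E_y[1],A)$. If the latter is nonzero for distinct points $y_1,\dots,y_m$, then $\bigoplus E_{y_j}[1]$ is a subobject of $A$. So $\bigoplus E_{y_j}$ is a subsheaf of $H^{-1}(A)$, which bounds $m$. Thus $\Psi A$ is locally a complex of free modules in degrees $-2,-1,0$, and outside a finite set the term in degree $-2$ can be omitted. Hence $H^{-2}(\Psi A)=0$.

By \cite[Lemma~1.1.2]{Pol}, $\mathcal H'$ is the tilt of $\operatorname{Coh}(Y')$ at the torsion pair
\[
 \mathcal T=\mathcal H'\cap\operatorname{Coh}(Y'),\qquad \mathcal F=\mathcal H'[-1]\cap\operatorname{Coh}(Y').
\]
A sheaf in $\mathcal F$ is locally free outside a finite set, by the preceding paragraph. It contains no $k(y)$, so it is torsion-free. Hence $\mathcal T$ contains all torsion sheaves, and $H'$ is nef. Since $H'$ has positive norm and is orthogonal to no root, it is ample.

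Let $A\in\mathcal M(u)$ with $u\neq u_0$. The objects $A$ and $E_y[1]$ are simple and not isomorphic. So $\Hom(\Psi A,k(y)[i])=0$ for all $y$ and all $i\neq1$. Therefore $\Psi A=F[1]$ for a vector bundle $F\in\mathcal F$ of $H'$-degree zero. Its subsheaves lie in $\mathcal F$ and so have nonpositive degree. Thus $F$ is slope-semistable.

If $u_0=w$, take $Y'=Y$, and let $\Psi$ be the twist by a line bundle for which $\Psi\circ g^{-1}$ fixes $(1,0,0)$. This line bundle has degree zero and $H'=H$, so $\Psi$ preserves skyscraper sheaves and semistable bundles of degree zero.

As $p\geq5$, the crystalline realization of $\Psi$ \cite[\S2]{LO} and its inverse are integral. The Mukai crystal of $Y$ lies between $\tN\otimes W$ and $\tN^\vee\otimes W$, so $g$ preserves it. Hence $\phi$ extends to an isomorphism of second crystalline cohomology groups. It also maps an ample class to an ample class. By \cite[Theorem~II]{Ogus}, such an isometry is induced by a unique isomorphism $f:Y\to Y'$. The autoequivalence $\Phi_g=f^*\circ\Psi$ has the required properties.
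\end{proof}

\begin{proposition}\label{prop:realize}
The pair $(S,G)$ is realized on $X$.
\end{proposition}

\begin{proof}
Each $\Phi_g$ takes flat families of objects of $\mathcal M(v)$ to such families, so it induces a morphism $X\to X$. Consider a composite of the $\Phi_g$ that is trivial on $\tN$. It preserves $\mathcal M(w)$, so it is given by an automorphism of $Y$ and a line bundle. The line bundle is trivial, and so is the automorphism, by the uniqueness in Ogus's theorem. We therefore obtain an action of $G$ on $X$.

The map $\theta$ is equivariant, because equivalences preserve relative $\operatorname{RHom}$. Hence $S_G(X)=M$. The group is trivial on $A_M$ and on $M^\perp$, so it is trivial on $A_{N(X)}$. Since $N(X)$ has rank $23$, the action is symplectic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Proposition~\ref{prop:realize} gives sufficiency in (1), for infinitely many $n$.

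Assume the conditions in (2). Then every $R_q$ has a vector of norm $2n-2$ and divisibility one. For $q\mid\det S$ this is the hypothesis. For $q\nmid p\det S$, the lattice $R_q$ contains a hyperbolic plane. For $q=p$, the unimodular lattice $C$ represents every unit if $t\geq4$. If $t=3$, it represents the units $u$ for which $u\det S$ is a nonsquare. By the Hasse--Minkowski theorem, there is $v\in R\otimes\Q$ of norm $2n-2$. By Witt's theorem, we can move finitely many of the $R_q$ by isometries so that $v$ becomes admissible. Proposition~\ref{prop:realize} then applies.

Conversely, suppose that a Leech pair with $p\nmid\det S$ is realized on some $X$. Proposition~\ref{prop:split} gives \eqref{eq:main}. For $q\neq p$, write $H_q=v^\perp\subset\Mukai\otimes\Z_q$, and let $R'_q$ be the complement of $M_q$ in this unimodular lattice. It has the same rank, determinant and discriminant form as $T(-1)_q$, so the two are isometric \cite[Corollary~1.9.3]{Nik}. Proposition~\ref{prop:split} gives $\Mukai\otimes\Z_q=H_q+R'_q$. Hence $v$ has divisibility one in $R'_q$, which is the first condition in (2).

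Finally, suppose $\rk S\geq21$, and let $h$ be an invariant ample class. Consider the rational quadratic space
\[
 M\oplus\langle h^2,2n-2\rangle\quad(\rk S=22),\qquad
 M\oplus\langle2n-2\rangle\oplus\langle h^2,-(2n-2)h^2\det S\rangle\quad(\rk S=21).
\]
It has square determinant and signature $(2,22)$, and it is isometric to $\Mukai\otimes\Q_q$ for all $q\neq p$. By the product formula, its Hasse invariant at $p$ is not that of a unimodular lattice. In rank $21$, assume $p\nmid n-1$. In both ranks the binary summand is then isometric to $B(p)\otimes\Q_p$. In rank $21$, this shows that $(2n-2)\det S$ is a nonsquare modulo $p$. In rank $22$, it shows that $-\det S$ is a nonsquare. It also gives $p\mid n-1$ in rank $22$, since all nonzero norms in $B(p)\otimes\Q_p$ have odd valuation.
\end{proof}

A negative integer is a nonsquare modulo infinitely many primes. So Theorems~\ref{thm:main} and~\ref{thm:converse} give the criterion of \cite[Corollary~4.8]{FWZ} without its condition on the rank:

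\begin{corollary}\label{cor:criterion}
Let a finite group $G$ act faithfully on an even lattice $S$. Then $S(-1)$ is the coinvariant lattice of a tame symplectic action of $G$ on a variety of $K3^{[n]}$ type, for some $n\geq2$ and some algebraically closed field, if and only if $(S,G)$ is a Leech pair and $\rk S+\ell(A_S)<24$.
\end{corollary}

\begin{corollary}\label{cor:sporadic}
Let $p\geq5$. Each of the following groups acts faithfully and symplectically on a variety of $K3^{[n]}$ type over $k$, preserving a nondegenerate two-form:
\begin{enumerate}
\item $M_{22}$, with $n=2$, if $22$ is a nonsquare modulo $p$;
\item $M_{23}$, for infinitely many $n$, if $-23$ is a nonsquare modulo $p$;
\item $\mathrm{McL}$, for infinitely many $n$, if $-15$ is a nonsquare modulo $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
The fixed lattices of these subgroups of $\Co_0$ \cite[Chapter~10]{CS} have Gram matrices
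\[
 \begin{pmatrix}4&-1&-1\\-1&4&2\\-1&2&4\end{pmatrix},\qquad
 \begin{pmatrix}4&1\\1&6\end{pmatrix},\qquad
 \begin{pmatrix}4&1\\1&4\end{pmatrix}.
\]
They have content one and determinants $44$, $23$ and $15$. Over $\Z_2$ and $\Z_{11}$, the first contains an even unimodular plane, which represents $-2$ with divisibility one. So Theorem~\ref{thm:converse} applies. Mukai's two-form on the moduli space is defined by the Yoneda product and Serre duality. Each $\Phi_g$ therefore multiplies it by a scalar, and the resulting character is trivial because the groups are perfect.
\end{proof}

\end{document}
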